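\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bdy}{\partial}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Arcs}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gs}{\mathbb{G}_\sigma}
\newcommand{\Grs}{\mathbb{G}'_\sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Counting critical points for state surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Seifert surface is a fiber when it is a level set of a circle-valued function without critical points. For every orientable state surface, homogeneous or not, we determine the least number of critical points of a circle-valued Morse function having that surface as a level set. It is twice the number of vertex identifications needed to fold a graph read from the diagram, using only noncrossing folds. The case of a homogeneous state and no critical points is Futer's fibering criterion.

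The count can be compared with any fixed bound in polynomial time. In general it is NP--hard to compute, and it is not given by counting generators of the fundamental group, even for alternating knots.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Surfaces have been built from link diagrams since the work of Seifert \cite{seifert}. In its modern form, the construction starts from a diagram $D(K)\subset S^2$ and a \emph{Kauffman state} $\sigma$, which selects one of the two smoothings, $A$ or $B$, at every crossing. The smoothed diagram consists of \emph{state circles}. Spanning these by disjoint disks below $S^2$, and restoring each crossing with a half-twisted band, yields the \emph{state surface} $S_\sigma$. The disks and bands are the vertices and edges of a graph $\Gs$, and identifying edges with the same endpoints gives the reduced graph $\Grs$.

Call the components of the complement of the state circles \emph{regions}. The state is \emph{homogeneous} if no region contains smoothings of both types. Futer \cite{futer} and Futer, Kalfagianni, and Purcell \cite{fkp} proved that the surface of a homogeneous state is a fiber exactly when $\Grs$ is a tree.

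This paper measures how far an arbitrary state surface is from being a fiber. For a connected Seifert surface $S$ of $K$, consider the Morse functions $S^3\smallsetminus K\to S^1$ that equal an angular coordinate near $K$ and have the interior of $S$ as a regular level set. Let $m(S)$ be the least number of critical points of such a function. Then $m(S)=0$ if and only if $S$ is a fiber, and $m(S)/2$ is Goda's \emph{handle number} $h(S)$ \cite{goda1,goda2}. We will compute $m(S_\sigma)$ from two graphs, which we now define.

Suppose that $S_\sigma$ is orientable, and orient $K$ as its boundary. The state circles inherit orientations. Record each crossing by a \emph{segment} between its two circles; the segment lies to the left of one and to the right of the other. Cut every circle at the ends of the segments on its left. We call the resulting arcs \emph{sides}, and we call an uncut circle a \emph{cap}. There are as many sides as crossings, and every edge of $D(K)$ lies in one side or cap. At each crossing, two edges of $D(K)$ form the overstrand. Declare the sides or caps containing them to be equivalent, and take the equivalence relation that this generates.
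\begin{itemize}
\item The graph $\Lambda_\sigma$ has an \emph{upper} vertex for each equivalence class and a \emph{lower} vertex for each circle that is not a cap. Each side gives an edge from its circle to its class.
\item The circles and segments cut $S^2$ into \emph{faces}. The graph $\Theta_\sigma$ has one upper vertex, and a lower vertex for each region that contains a segment. Each face in such a region gives an edge from that region to the upper vertex.
\end{itemize}
The \emph{label} of a side is the face on its left. Labeling defines a map $\Lambda_\sigma\to\Theta_\sigma$. The edges with a given label are cyclically ordered around that face.

We simplify $\Lambda_\sigma$ by two moves. A \emph{pinch} identifies two vertices with the same image in $\Theta_\sigma$. A \emph{fold} identifies two edges that have the same label and share a tail or a head. After some moves, each edge is a \emph{block} of original edges. Two blocks with the same label \emph{cross} if there are edges $a,b,a',b'$, in this cyclic order, with $a,a'$ in one block and $b,b'$ in the other. A sequence of moves is \emph{noncrossing} if no two blocks cross at any stage. Let $p(\Lambda_\sigma)$ be the least number of pinches in a noncrossing sequence that turns $\Lambda_\sigma$ into $\Theta_\sigma$.

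\begin{theorem}\label{thm:main}
Let $\sigma$ be any state of a connected diagram $D(K)$ with at least one crossing. If $S_\sigma$ is orientable, then
\[ m(S_\sigma)=2\,p(\Lambda_\sigma). \]
\end{theorem}

A non-orientable surface is never a regular level set, so the theorem covers every state for which the question arises. As an example, take the planar checkerboard surface of the pretzel link $P(2,\dots,2)$ with $k\geq 2$ columns. Here $\Lambda_\sigma$ is the complete bipartite graph $K_{2,k}$, and each square face labels two opposite edges. No fold is available at first. After the two vertices of degree $k$ are pinched, every pair folds. Thus $m(S_\sigma)=2$, although $\Grs$ has first Betti number $k-1$.

The case $m=0$ has been studied beyond homogeneous states. Gir\~ao, Nogueira, and Salgueiro treated their class of alternating states \cite{gns}. Gir\~ao and Purcell treated all states \cite{gp}, by combining Stallings' fibration theorem \cite{stallings1} with his folding algorithm \cite{stallings2}. The fibering criterion contained in Theorem~\ref{thm:main} is a form of theirs; what is new is the value of $m$ for the surfaces that are not fibers. For these, earlier work gives upper bounds by explicit constructions \cite{goda1,hr}, lower bounds from homology \cite{gpaj,gs}, and exact values in particular cases, notably for the incompressible Seifert surfaces of prime knots with at most ten crossings \cite{goda2}.

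The algorithm of Gir\~ao and Purcell runs in almost linear time. The proof of Theorem~\ref{thm:main} gives a polynomial algorithm for every other value of $m$.

\begin{corollary}\label{cor:algorithm}
For each fixed $n$, one can decide whether $m(S_\sigma)\leq 2n$ in time polynomial in the number of crossings.
\end{corollary}

One might hope for two simplifications of Theorem~\ref{thm:main}. The first is a closed formula for homogeneous states, as easy to evaluate as Futer's criterion. The second is an algebraic formula. Let $r(S)$ be the least number of elements that generate $\pi_1(S^3\smallsetminus S)$ together with the positive push-off of $\pi_1(S)$. Then $r(S)\leq h(S)$, and by Stallings' theorem the two vanish together. In a free group, such a number can be computed by identifying vertices and folding without restriction, as shown by Puder \cite{puder} and by Delgado and Silva \cite{ds}. The next theorem rules out the first hope unless $\mathrm{P}=\mathrm{NP}$, and shows that $h\neq r$.

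\begin{theorem}\label{thm:sharp}
Consider the surfaces $S_\sigma$ given by Seifert's algorithm on alternating knot diagrams.
\begin{enumerate}
\item\label{i:np} Given the diagram and $n$, deciding whether $m(S_\sigma)\leq 2n$ is NP--complete.
\item\label{i:rank} The difference $h(S_\sigma)-r(S_\sigma)$ can be arbitrarily large.
\end{enumerate}
Both statements also hold for positive knot diagrams.
\end{theorem}

All the states in Theorem~\ref{thm:sharp} are homogeneous. Like Futer's theorem, our results concern a given surface. They do not compute the Morse--Novikov number of $K$ \cite{prw}, which is a minimum over all Seifert surfaces; see Remark~\ref{rem:mn}.

Futer's proof is an induction on Murasugi sums. That route is closed to us, because the handle number is not additive under Murasugi sum \cite{goda1}. Instead, we cut the complement of $S_\sigma$ into balls along the faces, and slide the handles of a minimal Heegaard splitting off all the faces at once. This step is a version of Haken's lemma \cite{haken,cg}, and we prove it by the edge-sliding method of Scharlemann and Thompson \cite{st}. The behavior of handle number under cutting along product disks, which have just one side, was determined by Goda \cite{goda2}; see also Baker and Manjarrez-Guti\'errez \cite{bm}. Our argument applies to every Seifert surface whose complement is a handlebody (Proposition~\ref{prop:handlebody}).

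\section{Proof}\label{sec:proof}

We begin with the combinatorics. The definition of $p(\Lambda)$ makes sense for any map $\Lambda\to\Theta$ of finite directed graphs that is onto on edges, where $\Theta$ is connected and has an edge, and the edges of $\Lambda$ with each label are cyclically ordered. The pinches can always be performed first. We write $v(\cdot)$ for the number of vertices of a graph.

A \emph{merge} identifies two edges with the same label, tail to tail and head to head, whether or not they share an end. A noncrossing sequence of merges is \emph{complete} if it leaves one edge for each label. Any noncrossing sequence can be completed, by merging blocks that contain cyclically adjacent edges. All complete sequences end in the same graph $\overline\Lambda$. Put $\delta=v(\overline\Lambda)-v(\Theta)$.

\begin{lemma}\label{lem:count}
We have $p(\Lambda)=\delta+a$, where $a$ is the least number of merges that are not folds in a complete sequence.
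\end{lemma}

\begin{proof}
A merge that is not a fold can be replaced by a pinch and a fold, and $\delta$ pinches turn $\overline\Lambda$ into $\Theta$. Hence $p(\Lambda)\leq\delta+a$.

Conversely, suppose that $n$ pinches followed by noncrossing folds lead to $\Theta$. Omitting the pinches gives a complete sequence of merges. At each stage, let $\nu$ be the number of vertices of the unpinched graph minus that of the pinched one. Then $\nu$ starts at $n$ and ends at $\delta$. Identifying a pair of vertices in both graphs cannot increase $\nu$, and it lowers $\nu$ if the pair was distinct only in the unpinched graph. Every merge that is not a fold involves such a pair. Thus $n\geq\delta+a$.
\end{proof}

Now let $M$ be an orientable handlebody, whose boundary is divided into surfaces $R_+$ and $R_-$ by a nonempty multicurve $\gamma=\bdy R_+=\bdy R_-$. These surfaces may be disconnected or compressible. Let $\DD$ be a nonempty union of disjoint, properly embedded, co-oriented disks that cut $M$ into balls. We assume that the boundary of each disk meets $\gamma$, and does so transversely. The arcs of $\DD\cap R_+$ are the \emph{sides}, and they cut $R_+$ into \emph{pieces}. Let $\Theta$ be the graph dual to $\DD$ in $M$, and $\Lambda$ the graph dual to the sides in $R_+$. Inclusion gives a map $\Lambda\to\Theta$ of the kind considered above.

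A \emph{compression body on $R_\pm$} is a collar of $R_\pm$, tapered to zero thickness along $\gamma$, with $1$--handles attached on its free side. A \emph{splitting} is a decomposition $M=W\cup_\Sigma W'$ along a surface with $\bdy\Sigma=\gamma$, where $W$ is a compression body on $R_+$ and $W'$ is one on $R_-$. Each component of $W$ or $W'$ meets $\Sigma$ in a connected surface, so $W$ and $W'$ are connected. Let $h(M)$ be the least number of $1$--handles of $W$ in a splitting. We use the standard fact that cutting a compression body along a disk with boundary in $\Sigma$ gives a compression body, together with a handlebody if the disk cuts off a part disjoint from $R_\pm$.

We first build splittings from merges. For a ball $B$ of $M$ cut along $\DD$, consider the union of the pieces and the copies of disks in $\bdy B$. Its components are the vertices of $\overline\Lambda$ over $B$. We may therefore fix a union $\Arcs$ of $\delta$ disjoint, properly embedded arcs in $R_-$, missing $\DD$, whose addition makes this set connected for every $B$. Enlarge $M$ by an exterior collar on $R_-$, and extend $\DD$ across it. This does not change the topology, and it moves the interior of $\Arcs$ off the boundary.

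A \emph{chord} is an arc in $\DD$ joining interior points of two sides. A \emph{forest} is a union $T$ of disjoint chords that has no cycle, when viewed as a graph whose vertices are the sides. Its components form noncrossing blocks. Let $\Lambda_T$ be obtained from $\Lambda$ by pinching the ends of each arc of $\Arcs$ and merging the ends of each chord of $T$. Let $W_T$ be a regular neighborhood of $R_+\cup\Arcs\cup T$. It is a compression body on $R_+$ with $\delta+|T|$ handles. Call $T$ \emph{good} if the exterior of $W_T$ is a compression body on $R_-$.

\begin{lemma}\label{lem:chords}
Forests have the following properties.
\begin{enumerate}
\item\label{i:max} A forest with one block in each disk is good.
\item\label{i:realize} Every noncrossing merge in $\Lambda_T$ is effected by adding a chord $\tau$ to $T$.
\item\label{i:fold} If that merge is a fold, then $T$ is good if and only if $T\cup\tau$ is good.
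\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{i:max}, let $X=R_+\cup\Arcs\cup\DD$, taken before the collar is added. In a disk with $k$ sides, the forest has $k-1$ chords and cuts the disk into $k$ parts. Since it has no cycle, each part contains an arc of $\DD\cap R_-$, and hence exactly one. So $X$ collapses from these arcs onto $R_+\cup\Arcs\cup T$, and $W_T$ is isotopic to a regular neighborhood $N(X)$. The exterior of $N(X)$ consists of the collar and a smaller copy of each ball $B$, attached along the components of $\bdy B\smallsetminus N(X)$. There is at least one such component, and all are disks because $X\cap\bdy B$ is connected. Attaching a ball along $q\geq1$ disks amounts to attaching $q-1$ handles of index one. Thus $T$ is good.

For \eqref{i:realize}, note that each block, with its chords, is a connected subset of its disk. No third block separates the two that are being merged, since it would cross their union. So some component of the complement of $T$ meets sides from both blocks, and we draw $\tau$ there.

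For \eqref{i:fold}, the two blocks have a common end, lying over a ball $B$. This means that the ends of the corresponding copy of $\tau$ in $\bdy B$ are joined by an embedded path that runs through pieces, arcs of $\Arcs$, and copies of chords of $T$. The path and $\tau$ bound a disk properly embedded in $B$. Hence $\tau$ is parallel into the frontier of $W_T$. Drilling out such an arc changes the exterior of $W_T$ by attaching a $1$--handle with nonseparating co-core. One exterior is therefore a compression body on $R_-$ exactly when the other is.
\end{proof}

Next we extract folds from a splitting. Say that a splitting is \emph{standard} if $\Sigma$ is transverse to $\DD$ and each component of $W\cap\DD$ is a disk containing at least one side. Let $\Lambda_W$ be the graph dual to these disks in $W$. Every component of $W\smallsetminus\DD$ is adjacent to one of the disks, and so meets $R_+$. Thus $\Lambda_W$ is a quotient of $\Lambda$. Its blocks do not cross, since the disks are disjoint.

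\begin{lemma}\label{lem:folds}
For a standard splitting, a noncrossing sequence of folds turns $\Lambda_W$ into $\Theta$.
\end{lemma}

\begin{proof}
We induct on the number of components of $W\cap\DD$. Suppose that there is only one in each disk of $\DD$. Then $\Lambda_W\to\Theta$ is bijective on edges and onto on vertices. The surjection $\pi_1(W)\to\pi_1(M)\cong\pi_1(\Theta)$ factors through $\pi_1(\Lambda_W)$. Comparing first Betti numbers gives $v(\Lambda_W)\leq v(\Theta)$, so $\Lambda_W=\Theta$.

Otherwise, observe that $\Sigma\cap\DD$ consists of arcs and $W'\cap\DD$ of disks. Some component $Q$ of $W'\cap\DD$ has at least two arcs of $\Sigma$ in its boundary, alternating with arcs of $R_-$. Let $\alpha$ be one of the latter, and $\alpha'\subset R_-$ a parallel copy that misses $\DD$. The collar structure gives a disk $E\subset W'$ bounded by $\alpha'$ and an arc in $\Sigma$. Choose such a disk meeting $\DD$ transversely in as few components as possible. By surgery on innermost disks and outermost arcs in $W'\cap\DD$, there is no closed curve of intersection, and no arc with both ends on the same arc of $\Sigma\cap\DD$.

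If $E$ meets $\DD$, let $E_0\subset E$ be an outermost subdisk missing $\alpha'$. If not, let $E_0$ be the union of $E$ and the strip between $\alpha'$ and $\alpha$, pushed slightly off $R_-$. In either case $\bdy E_0=\tau\cup\beta$, where $\beta\subset\Sigma$ and $\tau=E_0\cap\DD$ joins different arcs of $\Sigma\cap\DD$. Each of those arcs separates its disk, so $\tau$ joins different components of $W\cap\DD$.

Now $W\cup N(E_0)$ is isotopic to $W$, and gives a standard splitting in which these two components have been joined by a band. Its graph is obtained from $\Lambda_W$ by merging the two corresponding edges. The arc $\beta$ shows that they have a common end on the side containing $E_0$. So the merge is a fold, and the induction proceeds.
\end{proof}

The following lemma is the main geometric step.

\begin{lemma}\label{lem:haken}
There is a splitting with $h(M)$ handles in $W$ such that every component of $W\cap\DD$ is a disk containing exactly one side.
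\end{lemma}

\begin{proof}
Consider the splittings with $h(M)$ handles, transverse to $\DD$, for which $W\cap\DD$ consists of disks containing at most one side each. They exist, since $W$ can be shrunk toward $R_+$ and the cores of its handles. Call a component of $W\cap\DD$ \emph{interior} if it contains no side.

A \emph{cutting system} is a union $\Delta$ of disjoint, properly embedded disks that cut $W'$ into balls, such that each disk meets $R_-$ in at most one arc and these arcs miss $\DD$. To find one, choose arcs that miss $\DD$ and cut $R_-$ into disks. Then take the vertical disks over them in the collar, together with the co-cores of the handles. Choose the splitting and a cutting system transverse to $\DD$ so as to minimize first the number of interior disks, and then the number of components of $\Delta\cap\DD$. Suppose that an interior disk remains.

There is no closed curve in $\Delta\cap\DD$. Indeed, one that is innermost in $\Delta$ bounds disks in $\Delta$ and in $\DD$, which together bound a ball. Isotoping $\DD$ across this ball lowers the complexity, and we may apply the inverse isotopy to $W$ and $\Delta$ instead.

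A \emph{loop} at an interior disk $w$ is an arc of $\Delta\cap\DD$ with both ends on $\bdy w$. With an arc of $\bdy w$, it encloses a disk in $\DD$ whose interior misses $w$. We claim that some interior disk has no loop. If not, an innermost loop encloses a disk $F\subset W'\cap\DD$ whose interior misses $\Delta$. Surger $\Delta$ along $F$, keeping both resulting disks. This gives a cutting system with fewer intersections, which proves the claim. Fix an interior disk $w$ without loops.

Suppose first that $\bdy w$ misses $\Delta$. Then it lies on one of the balls cut out by $\Delta$, and so bounds a disk $w'$ properly embedded in $W'$. The sphere $w\cup w'$ bounds a ball $B_0\subset M$. Remove $W\cap B_0$ and a small neighborhood of $w$ from $W$. What remains is a compression body on $R_+$ with at most $h(M)$ handles. Its exterior is obtained from the compression body $\overline{W'\smallsetminus B_0}$ by attaching a ball along $w'$. This is a minimal splitting with fewer interior disks, a contradiction.

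Thus some arc of $\Delta\cap\DD$ ends on $\bdy w$. Each such arc cuts off a subdisk of $\Delta$ that misses $R_-$. Let $E_0$ be minimal among these subdisks, and write $\bdy E_0=\tau\cup\beta$ with $\tau\subset\DD$ and $\beta\subset\Sigma$. The arc $\tau$ joins $w$ to another component of $W\cap\DD$, and $\beta$ meets $\bdy w$ in one endpoint only. (The interior of $E_0$ may meet $\DD$.) Push $w$ slightly in the direction of $\beta$ to obtain a disk $w_1\subset W$, which misses $\DD$ and meets $\beta$ once. Set
\[ W_1=\bigl(W\smallsetminus N(w_1)\bigr)\cup N(\tau). \]
The handle $N(w_1)$ is cancelled by $E_0$, so $W\cup N(E_0)$ is obtained from $W_1$ by attaching a ball along a disk. It is obtained from $W$ in the same way. Hence $W_1$ is isotopic to $W$. But $W_1\cap\DD$ is $W\cap\DD$ with a band added along $\tau$. It has fewer interior disks, which is again a contradiction.
\end{proof}

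\begin{proposition}\label{prop:handlebody}
For any $M$, $R_\pm$, and $\DD$ as above, $h(M)=p(\Lambda)$. Moreover, there is a good forest with $h(M)-\delta$ chords.
\end{proposition}

\begin{proof}
Choose a complete sequence attaining the minimum $a$ in Lemma~\ref{lem:count}. By Lemma~\ref{lem:chords}, it is realized by adding chords one at a time, and the final forest is good. Let $T$ consist of the $a$ chords whose merges are not folds. Add the other chords to $T$ in their original order. Each effects a fold, because all its predecessors are present. By Lemma~\ref{lem:chords}\eqref{i:fold}, $T$ is good. Therefore $h(M)\leq\delta+a=p(\Lambda)$.

For the reverse inequality, take the splitting of Lemma~\ref{lem:haken}. Then $\Lambda_W$ has the same edges as $\Lambda$, and is obtained from it by $v(\Lambda)-v(\Lambda_W)$ pinches. By Lemma~\ref{lem:folds}, it suffices to show that this number is at most $h(M)$.

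Given a real function $\phi$ on the pieces, weight each disk of $W\cap\DD$ by the jump of $\phi$ across its side. Call a path in $W$ between two pieces \emph{balanced} if its signed, weighted intersection number with the disks is the difference of $\phi$ at its ends. Paths in $R_+$ are balanced. The cores of the handles, extended to $R_+$, are all balanced when $\phi$ lies in a certain subspace of codimension at most $h(M)$. Every path is homotopic, relative to its ends, to a concatenation of cores and paths in $R_+$. So for $\phi$ in this subspace every path is balanced. In particular $\phi$ agrees on pieces that are joined in $W\smallsetminus\DD$, and descends to the vertices of $\Lambda_W$. Hence $v(\Lambda_W)\geq v(\Lambda)-h(M)$.
\end{proof}

It remains to recognize the graphs of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Thicken $S_\sigma$, tapering along $K$, and let $M$ be the exterior. Then $\gamma=K$ divides $\bdy M$ into two copies $R_\pm$ of $S_\sigma$. A function as in the definition of $m(S_\sigma)$ is the same as a Morse function on the cobordism $M$ from $R_+$ to $R_-$. Since $M$ is connected and $R_\pm$ are nonempty, critical points of index $0$ and $3$ can be cancelled, and the rest can be ordered by index. This yields a splitting, and conversely each splitting yields a function. As $\chi(R_+)=\chi(R_-)$, the two compression bodies have equally many handles. Thus $m(S_\sigma)=2h(M)$; compare \cite{gpaj}.

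The thickened surface consists of thickened state disks and a tube along each segment. Let $\DD$ consist of the faces that lie in regions containing a segment. They are disks, because $D(K)$ is connected. They cut $M$ into an upper ball and one lower ball beneath each such region. (A region without segments is a disk, and the space beneath it belongs to the upper ball.) So the dual graph is $\Theta_\sigma$.

The curve $K$ runs along the tops of the thickened disks. At a crossing, the overstrand passes over the tube and the understrand passes beneath it, meeting the faces on either side of the tube once each. Name $R_\pm$ so that $R_+$ lies to the left of $K$ as seen from above. The arcs of $\DD\cap R_+$ are then the sides defined in Section~\ref{sec:intro}, with their cyclic orders.

In a lower ball, the pieces of $R_+$ are the left-hand surfaces of the thickened disks, one for each circle having that region on its left. In the upper ball, $R_+$ contains a strip along each side and a disk along each cap. A strip that follows an understrand ends where the strand passes below $S^2$. A strip that follows an overstrand continues over the tube. Hence the upper pieces are the equivalence classes of sides and caps. So $\Lambda=\Lambda_\sigma$, and Proposition~\ref{prop:handlebody} gives the theorem.
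\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
If $T$ is good, then $W_T$ gives a standard splitting with graph $\Lambda_T$. By Lemma~\ref{lem:folds}, either $\Lambda_T=\Theta$ or a noncrossing fold is available. By Lemma~\ref{lem:chords}, any such fold leads to another good forest. So from a good forest, \emph{every} maximal noncrossing sequence of folds ends at $\Theta$. Conversely, if one such sequence ends at $\Theta$, then $T$ is good, again by Lemma~\ref{lem:chords}.

The arcs $\Arcs$ are found in polynomial time from the planar picture above, so goodness can be tested in polynomial time from the blocks of $T$. By Proposition~\ref{prop:handlebody}, $m(S_\sigma)\leq 2n$ exactly when some forest with at most $n-\delta$ chords is good. For a diagram with $c$ crossings, there are at most $(c+1)^{2n}$ systems of blocks to test.
\end{proof}

\begin{remark}
Here is how Futer's criterion follows. If $S_\sigma$ is non-orientable, then $\Grs$ has an odd cycle. Otherwise, Gabai's theorem that a Murasugi sum is a fiber exactly when its summands are \cite{gabai} reduces us, as in \cite{futer}, to a homogeneous state for which $\Gs$ has no cut vertex. Then $\Lambda_\sigma$ is the plane graph $\Gs$, and each face labels alternate edges of its boundary. These edges are disjoint, so no fold is available. Thus $p(\Lambda_\sigma)=0$ exactly when $\Gs=\Theta_\sigma$, that is, when $\Grs$ is a single edge.
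\end{remark}

\section{Sharpness}\label{sec:sharp}

Both parts of Theorem~\ref{thm:sharp} come from placing a general folding problem inside a homogeneous diagram.

Take disjoint disks $D_1,\dots,D_k\subset S^2$, each with a finite, nonempty set of marked points on its boundary. A \emph{planar pair} consists of two embedded unions of disjoint trees $L,U\subset S^2$, which may cross each other. Each of $L$ and $U$ meets $\bigcup D_i$ exactly in the marked points, and these are leaves. We require that every tree contain a marked point and that $L\cup\bigcup D_i$ be connected. Let $\Lambda_0$ have a vertex for each tree. For each marked point on $D_i$, give it an edge labeled $i$ from the tree of $L$ to the tree of $U$ containing that point. The cyclic orders come from $\bdy D_i$. The target graph $\Theta_0$ has two vertices and $k$ edges.

\begin{lemma}\label{lem:embed}
From a planar pair one can construct an integer $j$ and an alternating knot diagram whose Seifert state satisfies $p(\Lambda_\sigma)=p(\Lambda_0)+j$. The same holds with a positive knot diagram. The construction takes time polynomial in the size of the drawing.
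\end{lemma}

\begin{proof}
\emph{The diagram.} Thicken the trees of $L$ to thin \emph{black} disks, meeting $\bigcup D_i$ in short arcs about the marked points. The complement of the black disks and the $D_i$ consists of \emph{white} disks. Black and white disks meet along arcs, which we call \emph{seams}. Orient their boundaries with black on the right and white on the left. Each seam then ends next to a marked point. Slide the leaf of $U$ at that point onto the seam, very near its end, so that it arrives from the white side. Put the other vertices of $U$ in white disks, and make $U$ transverse to the seams.

Shrink the black and white disks slightly, and take their boundaries as state circles. Place a crossing at each point where $U$ meets a seam, with overstrand running from the white circle to the black one. These crossings are positive. Each side of a black circle is equivalent to the white circle at the crossing where the side begins. The sides that begin at marked leaves run along the $D_i$, and correspond to the edges of $\Lambda_0$. Every other side borders a bigon and is the only edge with its label.

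The set $U$ crosses the black disks in arcs; let $j$ be their number. Move the ends of these arcs slightly forward along the black circles. In each white disk, draw disjoint arcs missing $U$ that cut the disk into parts containing exactly one component of $U$ within that disk. Replace each black or white arc by a \emph{string} of three small circles $C_1,C_2,C_3$, joined in order to one another and to the surrounding circle $C$ by four crossings of one sign. If all strings are positive, the diagram is positive. If all are negative, it is alternating, since along any circle the crossings on the left have one sign and those on the right have the other.

A string separates two faces $f,f'$, which we call \emph{auxiliary} labels. In a black disk, $C_1$ and $C_3$ are lower vertices and $C_2$ is a cap. In a white disk, $C$ and $C_2$ are lower vertices and $C_1,C_3$ are caps. Every upper vertex contains exactly one cap. After naming $f$ and $f'$ suitably, the string accounts for the following four edges:
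\[
\begin{array}{c|c|c}
 & \text{label } f & \text{label } f'\\ \hline
\text{black} & C_1\to x,\quad C_3\to C_2 & C_1\to C_2,\quad C_3\to y\\
\text{white} & C\to C_1,\quad C_2\to C_3 & C\to C_3,\quad C_2\to C_1
\end{array}
\]
Here $x$ and $y$ are the classes of the sides of $C$ at the ends of the black string. Every edge with an auxiliary label occurs for exactly one string.

\emph{The upper bound.} In each black string, pinch $C_1$ to $C_3$ and fold both pairs of edges. Each pair is consecutive in its cyclic order, so no crossing arises. This identifies $x$, $C_2$, and $y$. For each auxiliary face in a white disk, fold together its sides on $C$. This creates only one block with several edges, so again no crossing arises. The upper vertices now correspond to the trees of $U$, and the edges labeled by the $D_i$ form a copy of $\Lambda_0$.

Reduce that copy to $\Theta_0$ with $p(\Lambda_0)$ pinches. A single upper vertex remains, so all further merges are folds, and we complete the sequence. The two faces beside a segment both have a side on its right-hand circle. Hence the lower vertices over each region become identified, and the result is $\Theta_\sigma$. Thus $p(\Lambda_\sigma)\leq p(\Lambda_0)+j$.

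\emph{The lower bound.} Let $t$ be the number of black or white disks containing strings, so that $v(\Theta_\sigma)=t+2$. Let $\Phi$ be the space of $\FF_2$--valued functions $\phi$ on the vertices of $\Lambda_\sigma$ with the following property: for each auxiliary label $f$, the sum of $\phi$ over the two ends of an edge labeled $f$ is a constant $\lambda_f$.

Adding the four equations of a black string gives $\phi(x)=\phi(y)$. In a white disk, all sides of $C$ labeled $f$ have upper ends of value $\phi(C)+\lambda_f$. So each $\phi\in\Phi$ induces a function on the vertices of $\Lambda_0$. Conversely, choose such a function, a value $\lambda_f$ for each auxiliary face in a black disk, and a value $\phi(C)$ for each white disk containing strings. These choices determine an element of $\Phi$. Indeed, the table forces the values at $C_1$ and $C_3$, and the two equations for $C_2$ agree: they give $\phi(C_2)=\phi(x)+\lambda_f+\lambda_{f'}$ in the black case, and $\phi(C_2)=\phi(C)+\lambda_f+\lambda_{f'}$ in the white case. Therefore
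\[ \dim\Phi=v(\Lambda_0)+j+t. \]

Consider a noncrossing sequence from $\Lambda_\sigma$ to $\Theta_\sigma$ with $n$ pinches. Its folds labeled by the $D_i$ give a complete sequence of merges for $\Lambda_0$. In that sequence, let $a$ merges fail to be folds, and let $b$ be folds that lower the number of vertices. With $\delta$ computed for $\Lambda_0$, we have $v(\Lambda_0)-2a-b=2+\delta$.

Follow the subspace of $\Phi$ consisting of functions that descend to the current quotient of $\Lambda_\sigma$. A pinch or a fold lowers its dimension by at most one. A fold with an auxiliary label does not lower it, by the definition of $\Phi$. Nor does a fold that identifies no vertices in the sequence for $\Lambda_0$. The final dimension is at most $t+2$, so
\[ n\;\geq\; v(\Lambda_0)+j-2-a-b\;=\;j+a+\delta\;\geq\; j+p(\Lambda_0) \]
by Lemma~\ref{lem:count}.

Finally, if the diagram has several components, replace a crossing between two of them by two adjacent crossings of the same sign between the same circles. This joins the components and keeps the diagram alternating or positive. It adds a single edge with a new label, which does not affect $p$. Repeating gives a knot.
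\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\eqref{i:np}]
By Theorem~\ref{thm:main}, a sequence of pinches and folds is a certificate, so the problem is in NP. We reduce from vertex cover, which is NP--complete \cite{karp}. Let $X$ be a simple graph with no isolated vertices.

For a vertex $u$ of $X$ with incident edges $e_1,\dots,e_d$, form a path $z_0z_1\cdots z_d$, and call $z_{i-1}z_i$ a \emph{port} of $e_i$. Add a path of length two parallel to each port, and one closing edge $z_0z_d$. These $2d+1$ added edges form the \emph{class of $u$}. The two ports of an edge $e$ of $X$ form the \emph{class of $e$}. Let $\Gamma_U$ be the union of these planar graphs, with all their vertices $z_0$ identified. Let $\Gamma_L$ have the same edge set, arranged as a path in which each step is a class of parallel edges.

Draw both graphs so that corresponding edges run through a small disk along the same diameter. This needs only polynomially many line segments: two piecewise linear shears, one vertical and one horizontal, carry one generic set of midpoints to the other, and a local twist aligns the edges. Outside the disks, the two drawings form a planar pair.

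Each label of $\Lambda_0$ has two edges, and merging them contracts the corresponding edge in both $\Gamma_L$ and $\Gamma_U$. Both graphs are connected, so $\delta=0$. By Lemma~\ref{lem:count}, $p(\Lambda_0)$ is the least size of a set of edges that generates all edges under this rule: an edge may be added when edges already obtained join its ends in $\Gamma_L$ or in $\Gamma_U$. The rule for $\Gamma_L$ says exactly that an edge yields its whole class.

Given a vertex cover of $X$, take one edge from the class of each vertex in the cover. We obtain these classes, then the ports parallel to them, and then all ports. The ports yield all closing edges, and these yield the remaining classes.

Conversely, for an edge $e=uu'$ of $X$, let $Q_e$ be the union of the classes of $u$, $u'$, and $e$. In neither graph are the ends of an edge of $Q_e$ joined by edges outside $Q_e$. So a generating set meets every $Q_e$. Replace each of its members by $u$ if it lies in the class of a vertex $u$, and by an end of $e$ if it lies in the class of an edge $e$. This gives a vertex cover that is no larger.

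Thus $p(\Lambda_0)$ is the vertex cover number of $X$. Lemma~\ref{lem:embed} and Theorem~\ref{thm:main} complete the reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\eqref{i:rank}]
Boileau and Zieschang found closed orientable $3$--manifolds of Heegaard genus $3$ whose fundamental groups have two generators \cite{bz}. Let $Z$ be a connected sum of $q$ of these. Then $\pi_1(Z)$ is generated by $2q$ elements. Heegaard genus is additive \cite{haken}, so $Z$ has genus $g=3q$.

Write $Z=V\cup V'$ as a union of genus $g$ handlebodies, and let $\beta_1,\dots,\beta_g$ bound a complete system of meridian disks of $V'$. View $V$ as the double of a ball along $g+1$ disks, whose union is $\DD$. After finger moves, each $\beta_i$ meets $\DD$, and on the boundary of the first ball the disks and the arcs of the $\beta_i$ form a connected set. Take many parallel copies of each $\beta_i$, with $\ell$ curves in all, and let $R_+$ be their annular neighborhoods. The arcs of these curves on the two balls form a planar pair. Its graph $\Lambda_0$ is the graph dual to the sides in $R_+$, and is a disjoint union of $\ell$ cycles.

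Consider a splitting $V=W\cup W'$ with $n$ handles in $W$. The handlebody $V'$ consists of $\ell$ thickened disks attached along $R_+$, and balls attached along $R_-$. Adding the former to $W$ and the latter to $W'$ gives a Heegaard splitting of $Z$ of genus $n-\ell+1$. By Proposition~\ref{prop:handlebody}, $p(\Lambda_0)\geq\ell-1+3q$. So the surface of Lemma~\ref{lem:embed} satisfies
\[ h(S_\sigma)\geq j+\ell-1+3q. \]

On the other hand, the finitely generated group $\pi_1(V)=\pi_1(\Theta_0)$ is generated by $2q$ elements and finitely many conjugates of the $\beta_i$. Fix a base vertex on one cycle of $\Lambda_0$. If we took enough parallel copies, we can attach $2q$ labeled loops there, and $\ell-1$ labeled paths to the other cycles, so that the resulting connected graph surjects onto $\pi_1(\Theta_0)$. Unrestricted folds reduce such a graph to $\Theta_0$ \cite{stallings2}.

Attach the same loops and paths to $\Lambda_\sigma$, and make the $j$ pinches in the black strings. As in the upper bound of Lemma~\ref{lem:embed}, unrestricted folds reduce the result to $\Theta_\sigma$. The graph $\Lambda_\sigma$ is connected, and the image of its fundamental group is the push-off of $\pi_1(S_\sigma)$. Each loop, path, or pinch adds one generator to this image, and folds do not change it. Hence
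\[ r(S_\sigma)\leq j+\ell-1+2q, \]
and $h(S_\sigma)-r(S_\sigma)\geq q$.
\end{proof}

\begin{remark}\label{rem:mn}
The number $m(S_\sigma)$ in Theorem~\ref{thm:main} cannot be replaced by the Morse--Novikov number of $K$, even for homogeneous states. Attach $2k$ strings to a single circle, alternately inside and outside, so that the ends of two strings interleave exactly when the strings are consecutive. Then $S_\sigma$ is a linear plumbing of annuli with two full twists, and $K$ is a two-bridge knot. It has tunnel number one, so its Morse--Novikov number is at most $2$ by \cite{pajitnov}. However, $k$ of the $2k$ rows of the Seifert matrix are even. Hence $H_1(M,R_+;\FF_2)$ has dimension at least $k$, and $m(S_\sigma)\geq 2k$.
\end{remark}

\end{document}
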